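\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\N{{\mathbb N}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\cA{{\mathcal A}}
\def\U{{\mathrm U}}
\def\m{{\mathrm m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{A short proof of the Bally--Caramellino estimate\\
for the distance between density functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bally and Caramellino which bounds
the difference between the densities of two non degenerate functionals $F$ and
$G$, and between their derivatives, by a Malliavin--Sobolev norm of $F-G$. We
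work in their abstract framework, with localization and with the same number
of derivatives. The idea is to join $G$ to $F$ by a path which is bent in an
independent Gaussian direction, so that it never degenerates. The comparison
of two densities then reduces to an upper bound for a single one. As a
by-product, the term $LF-LG$ drops out of the estimate.
\end{abstract}

\parindent 0pt

\textbf{Keywords}: Malliavin calculus, integration by parts formulas, density
estimates, Gaussian perturbation.

\medskip

\textbf{MSC}: 60H07, 60H30.

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Bally and Caramellino \cite[Theorem 2.1]{BC}. That theorem concerns non
degenerate $d$ dimensional functionals in an abstract calculus of Malliavin
type. Its first part bounds the derivatives of the density of a functional
$F$. Its second part says that these derivatives depend on $F$ in a Lipschitz
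way. The statement is Theorem \ref{main} below, and Theorem \ref{mainW} is its
counterpart on the Wiener space. We keep the localization, the factor which
gives the decay in space, the orders of the Sobolev norms, and constants which
are free of the dimension of the noise. We also obtain slightly more (Remark
\ref{compare}). One normalization in \cite{BC} has to be read as in the proof
given there, because the printed version is false (Remark \ref{misprint}).

\medskip

The proof in \cite{BC} has three main components. First, the densities are
represented through the Riesz transform, whose singular kernel is controlled
by a theorem from \cite{BCRiesz}. Next, the integration by parts weights of
$F$ and of $G$ are compared, through a chain of Lipschitz estimates. Finally,
the kernel is differentiated along the segment from $G$ to $F$. This segment
may degenerate (take $G=-F$), so a second localization is introduced, and its
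Sobolev norms and two remainder terms have to be estimated.

\medskip

We need none of these. We replace the segment by the path
\[
F_t=(1-t)G+tF+2\varepsilon\,t(1-t)Z,\qquad 0\le t\le 1,
\]
where $Z$ is an independent standard Gaussian vector and $\varepsilon$ is an
$L^p$ norm of $D(F-G)$. The triangle inequality shows that $F_t$ is non
degenerate, uniformly in $t$. The time derivative of the density of $F_t$ is
minus the divergence of the density of $F_t$ weighted by the velocity
$\dot F_t$, and this velocity has the size of $F-G$. So both parts of the
theorem follow from one upper bound for weighted densities. Apart from the
basic rules of the calculus, the only result we quote is the Sobolev embedding
in $\R^d$.

\medskip

Several ingredients are known. The weights in Lemma \ref{ibp} are the usual
ones, see \cite{BCl} and \cite{BC}. The fact that one integration by parts
gives a bounded continuous density in any dimension goes back to Malliavin
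\cite{M} and Shigekawa \cite{Sh}. Proposition \ref{density} is a result of
this kind, and its proof is the smoothing and absorption argument of
\cite{BCRiesz}, run with the Sobolev inequality in place of the Riesz kernel.
Interpolation along a localized segment appears in \cite{CKL} and in
\cite{BCPos}, where the densities themselves are compared on the Wiener space.
Weighted densities along a Gaussian interpolation are used in \cite{CCL} for
normal approximation. Adding a small independent noise in order to gain non
degeneracy is a familiar device for discretization schemes, see \cite{BT} and
\cite{KH}, and the noise is enlarged in the same way as here in
\cite[Lemma 2.5]{BC}. Our contribution is to let the added noise vanish
linearly at both ends of the path, with a slope tuned to $D(F-G)$. This gives
the pointwise inequality (\ref{key}), which replaces the second localization.

\medskip

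Later comparison results go in other directions. Bally, Caramellino and Poly
\cite{BCP} bound the difference of the densities by any power less than one of
the Wasserstein distance, using a number of derivatives which depends on that
power. Kosov and Zhukova \cite{KZ} bound the total variation distance by a
fractional power of a Sobolev distance, under weak non degeneracy. These
results do not contain the linear estimate considered here.

\medskip

Section \ref{abstract} sets up the notation and states the theorem, and
Section \ref{wiener} deals with the Wiener space. The proof occupies Section
\ref{proof}.

\section{Main results}

\subsection{Abstract framework and main estimate}
\label{abstract}

We use the calculus of Bally and Cl\'ement \cite{BCl}, with the notation of
\cite{BC}. We write $C\in\cC(q,d)$ for a positive constant which depends on
$q$ and $d$ only, and we agree that $0\in\N$. A multi index
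$\alpha\in\{1,\ldots,d\}^n$ has length $|\alpha|=n$, and
$\|f\|_{k,\infty}=\sum_{|\alpha|\le k}\|\partial_\alpha f\|_\infty$. The open
ball of center $y$ and radius $r$ is $B_r(y)$.

The noise is a random vector $V=(V_1,\ldots,V_J)$ with a density $p_J$, whose
logarithm is smooth on the open set $\{p_J>0\}$. It comes with weights
$\pi_1,\ldots,\pi_J\in C_b^\infty(\R^J)$ taking values in $[0,1]$.

\medskip

$\square$ \textbf{Functionals and operators.} The algebra $\cS$ of simple
functionals consists of the variables $u=f(V)$, where $f$ is smooth and has
polynomial growth together with all its derivatives. One sets
\[
D_iu=(\pi_i\partial_if)(V),\qquad
Lu=-\sum_{i=1}^J\big(\partial_i(\pi_i^2\partial_if)
+\pi_i^2\,\partial_if\,\partial_i\ln p_J\big)(V).
\]
For $F\in\cS^d$ the covariance matrix is
$\sigma_F^{ij}=\langle DF^i,DF^j\rangle$, the scalar product being that of
$\R^J$. Its inverse, where it exists, is $\gamma_F$.

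In \cite{BCl} and \cite{BC} the weights are chosen so that integration by
parts produces no boundary terms. All we use is the following set of rules,
which is in force throughout \cite{BC} (see Sections 2.1 and 3.1 there, and
\cite[Proposition 1]{BCl}).

\medskip

\textbf{Assumption.} \emph{Simple functionals are integrable, $L$ maps $\cS$
into $\cS$, and}
\begin{equation}\label{duality}
\E(\langle Du,Dv\rangle)=\E(u\,Lv),\qquad u,v\in\cS.
\end{equation}

$\square$ \textbf{Norms.} Let $|D^{(n)}u|$ be the Euclidean norm of the tensor
$(D_{i_n}\cdots D_{i_1}u)_{i_1,\ldots,i_n}$. We put
\[
|u|_{1,l}=\sum_{n=1}^l|D^{(n)}u|,\qquad |u|_l=|u|+|u|_{1,l}.
\]
For a vector, these quantities are summed over the components.

\medskip

$\square$ \textbf{Localization.} Let $\Theta\in\cS$ take values in $[0,1]$. We
set $d\P_\Theta=\Theta\,d\P$ and we write $\E_\Theta$ and
$\|\cdot\|_{p,\Theta}$ for the corresponding integral and $L^p$ norm. Since
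$\P_\Theta$ has mass at most one, this norm increases with $p$. We define
\[
\|F\|_{l,p,\Theta}=\big\||F|_l\big\|_{p,\Theta},\qquad
\|F\|_{1,l,p,\Theta}=\big\||F|_{1,l}\big\|_{p,\Theta},\qquad
\m_{l,p}(\Theta)=1\vee\|\ln\Theta\|_{1,l,p,\Theta}
\]
(the first norm agrees with the one in \cite{BC} up to a factor $2$), and
\begin{equation}\label{U}
\U_{q,p,\Theta}(F)=\Big(1\vee\E_\Theta\big((\det\sigma_F)^{-p}\big)\Big)
\Big(1\vee\big(\|F\|_{1,q+2,p,\Theta}+\|LF\|_{q,p,\Theta}\big)\Big).
\end{equation}

\begin{theorem}\label{main}
Let $q\in\N$ and $b=1/(8d)$. There exist $C,a,p\in\cC(q,d)$ with the following
properties.

\medskip

\textbf{A}. Let $F\in\cS^d$, and suppose that $\U_{q,s,\Theta}(F)$ and
$\m_{q+1,s}(\Theta)$ are finite for every $s\ge1$. Then the law of $F$ under
$\P_\Theta$ has a density $p_{F,\Theta}\in C^q(\R^d)$, and for $y\in\R^d$ and
$|\alpha|\le q$,
\begin{equation}\label{A}
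|\partial_\alpha p_{F,\Theta}(y)|\le
C\,\U^a_{q,p,\Theta}(F)\,\m^a_{q+1,p}(\Theta)\,\P_\Theta(|F-y|<2)^b.
\end{equation}

\textbf{B}. Let $F,G\in\cS^d$, and suppose that $\U_{q+1,s,\Theta}(F)$,
$\U_{q+1,s,\Theta}(G)$ and $\m_{q+2,s}(\Theta)$ are finite for every $s\ge1$.
Then for $y\in\R^d$ and $|\alpha|\le q$,
\begin{equation}\label{B}
\begin{split}
|\partial_\alpha p_{F,\Theta}(y)-\partial_\alpha p_{G,\Theta}(y)|
\le{}&C\,\U^a_{q+1,p,\Theta}(F)\,\U^a_{q+1,p,\Theta}(G)\,
\m^a_{q+2,p}(\Theta)\\
&\times\big(\P_\Theta(|F-y|<2)+\P_\Theta(|G-y|<2)\big)^b\\
&\times\|F-G\|_{q+2,p,\Theta}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
In \cite[Theorem 2.1]{BC} one has $q\ge1$, the estimate (\ref{A}) involves
$\m_{q+2,p}(\Theta)$, and the last factor in (\ref{B}) is
$\|F-G\|_{q+2,p,\Theta}+\|LF-LG\|_{q,p,\Theta}$. Moreover $\Theta$ is there a
product of smooth cut-offs of simple functionals, under conditions which
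ensure that $\m_{q+2,s}(\Theta)<\infty$ for every $s$. So it is a particular
case of our $\Theta$. (The explicit cut-offs $\psi_a,\phi_a$ are treated in
\cite{BC} as $C^\infty$ functions; for this their formulas need to be smoothed
near $|x|=a$.)
\end{remark}

\begin{remark}\label{misprint}
In the definition of $\U$ printed in \cite{BC}, the maximum with $1$ is taken
after multiplying the two factors in (\ref{U}). The proof given there
(Proposition 3.8 and Theorem 3.10) bounds each factor below by $1$ separately,
as we do, and this cannot be avoided. Indeed, let $V$ be standard Gaussian in
$\R^2$, $\pi_1=\pi_2=\Theta=1$ and $F=(\lambda^2V_1,V_2/\lambda)$, with
$\lambda\to\infty$. Then $\det\sigma_F=\lambda^2$ and the norms of $F$ and $LF$
are $O(\lambda^2)$, so the printed quantity stays bounded for each $p\ge1$. At
$y=(0,1/\lambda)$, however, $\partial_2p_F(y)$ is a non zero constant while
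$\P(|F-y|<2)\to0$.
\end{remark}

\subsection{The case of the Wiener space}
\label{wiener}

Let now $D$ be the Malliavin derivative with respect to a Brownian motion on
$[0,1]$, let $L=\delta D$ with $\delta$ the Skorohod integral, and let
$\D^{l,\infty}=\bigcap_p\D^{l,p}$, see \cite{N}. The above definitions keep
their meaning, with Hilbert--Schmidt norms for the tensors. The next statement
corresponds to \cite[Theorem 2.9]{BC}.

\begin{theorem}\label{mainW}
On the Wiener space, part \textbf{A} of Theorem \ref{main} holds for
$F\in(\D^{q+2,\infty})^d$ and $\Theta\in\D^{q+1,\infty}$, and part \textbf{B}
holds for $F,G\in(\D^{q+3,\infty})^d$ and $\Theta\in\D^{q+2,\infty}$.
\end{theorem}

These are just the orders of differentiability which occur in the right hand
sides of (\ref{A}) and (\ref{B}). The proof is the same as that of Theorem
\ref{main}, as we check at the end of Section \ref{distance}.

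\section{Proof of Theorem \ref{main}}
\label{proof}

For $k\in\N$ and $F\in\cS^d$ we gather everything that has to be controlled in
one random variable:
\[
N_k(F)=1+\frac1{\det\sigma_F}+|F|_{1,k+2}+|LF|_k+|\ln\Theta|_{1,k+1},
\qquad K_{k,p}(F)=1+\|N_k(F)\|_{p,\Theta}.
\]
We say that $F$ is \emph{$k$-regular} if $K_{k,p}(F)<\infty$ for every $p$.
Clearly
\begin{equation}\label{KU}
K_{k,p}(F)\le5\,\U_{k,p,\Theta}(F)\,\m_{k+1,p}(\Theta).
\end{equation}
So $F$ is $q$-regular in part \textbf{A}, and $F,G$ are $(q+1)$-regular in
part \textbf{B}. Within a proof, the constants $C$ and $a$ may increase from
line to line.

\subsection{Integration by parts and estimate of the weights}

Each $D_i$ is a derivation. Hence, up to permutations of the indices,
$D^{(n)}(uv)$ is a sum of $2^n$ tensors $D^{(j)}u\otimes D^{(n-j)}v$, and
$D^{(n)}\phi(F)$ is a sum of tensors
$\partial_\beta\phi(F)\,D^{(n_1)}F^{\beta_1}\otimes\cdots\otimes
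D^{(n_j)}F^{\beta_j}$, whose number depends on $n$ and $d$ only. Together with
the Cauchy--Schwarz inequality this gives, with $C\in\cC(l,d)$,
\begin{gather}
|uv|_l\le C|u|_l|v|_l,\qquad
|\langle Du,Dv\rangle|_l\le C|u|_{1,l+1}|v|_{1,l+1},\label{product}\\
|\phi(F)|_l\le C\,(1+|F|_{1,l})^l\max_{|\beta|\le l}|\partial_\beta\phi(F)|.
\label{chain}
\end{gather}

\begin{lemma}\label{ibp}
Let $F$ be $k$-regular, $Y\in\cS$ and $|\beta|\le k+1$. There is a random
variable $H_\beta(Y)$ such that, for every $f\in C_b^\infty(\R^d)$,
\begin{equation}\label{IP}
\E_\Theta(\partial_\beta f(F)\,Y)=\E_\Theta(f(F)\,H_\beta(Y)),
\end{equation}
and $|H_\beta(Y)|\le CN_k(F)^a|Y|_{k+1}$ with $C,a\in\cC(k,d)$.
\end{lemma}

\textbf{Proof}. Write $N=N_k(F)$ and $\tau=\Theta\det\sigma_F$. We work on the
set $\{\tau>0\}$, which carries $\P_\Theta$. Let $\cA$ be the algebra of the
quotients $u/\tau^m$, with $u\in\cS$ and $m\in\N$. It contains $1/\Theta$ and
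the entries of $\gamma_F$, so it is stable under the operators
\[
H_i(Y)=\sum_{j=1}^d\Big(Y\gamma_F^{ij}\big(LF^j-\langle D\ln\Theta,DF^j\rangle
\big)-\langle D(Y\gamma_F^{ij}),DF^j\rangle\Big).
\]
By Cramer's rule, (\ref{product}), and (\ref{chain}) for the function $1/x$,
both $|\det\sigma_F|_{k+1}$ and $|\gamma_F^{ij}|_{k+1}$ are at most $CN^a$.
Then (\ref{product}) gives
\begin{equation}\label{H}
|H_i(Y)|_l\le CN^a|Y|_{l+1},\qquad Y\in\cA,\quad 0\le l\le k.
\end{equation}
It is enough to prove (\ref{IP}) for $\beta=(i)$ and for every $Y\in\cA$ such
that $|Y|_1$ has moments of all orders under $\P_\Theta$. Indeed, (\ref{H})
then allows us to iterate, and
$H_\beta=H_{\beta_{|\beta|}}\circ\cdots\circ H_{\beta_1}$ satisfies the stated
bound.

Take a smooth $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$,
and set $Y_n=\chi(n\tau)Y$. Then $u=f(F)\,\Theta\,Y_n\gamma_F^{ij}$, extended
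by zero, belongs to $\cS$. We apply (\ref{duality}) to $u$ and $v=F^j$ and we
sum over $j$. Since
$\sum_j\gamma_F^{ij}\langle D(f(F)),DF^j\rangle=\partial_if(F)$, we obtain
(\ref{IP}) for $Y_n$. Moreover $|D\chi(n\tau)|\le C|D\tau|/\tau\le CN^a$, so
$|Y_n|$ and $|H_i(Y_n)|$ are dominated by $CN^a|Y|_1$. On $\{\tau>2/n\}$ we
have $Y_n=Y$ and $H_i(Y_n)=H_i(Y)$, and we conclude by dominated convergence.
$\square$

\subsection{Estimates of weighted densities}

We use the Sobolev embedding (see \cite[Corollary 9.13]{Br}): if $d<r<\infty$,
every $h\in W^{k+1,r}(\R^d)$ has a version of class $C^k$, and
\begin{equation}\label{sobolev}
\|h\|_{k,\infty}\le C\|h\|_{W^{k+1,r}},\qquad C\in\cC(k,d,r).
\end{equation}

\begin{proposition}\label{density}
Let $F$ be $k$-regular and $Y\in\cS$. The signed measure
$A\mapsto\E_\Theta(Y1_A(F))$ has a density $p_F^Y\in C^k(\R^d)$, and
\[
\|p_F^Y\|_{k,\infty}\le C\,K_{k,p}(F)^a\,\|Y\|_{k+1,4d,\Theta},
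\qquad C,a,p\in\cC(k,d).
\]
\end{proposition}

\textbf{Proof}. Let $r=2d$ and let $g_\delta$ be the centred Gaussian density
on $\R^d$ with covariance $\delta I$. For $X\in L^r(\P_\Theta)$ we set
\[
T_\delta X(y)=\E_\Theta\big(X\,g_\delta(F-y)\big),\qquad
M_\delta=\|T_\delta1\|_\infty<\infty.
\]
H\"older's inequality gives $|T_\delta X|^r\le M_\delta^{r-1}T_\delta(|X|^r)$.
Integrating in $y$, we get
$\|T_\delta X\|_{L^r}\le M_\delta^{1-1/r}\|X\|_{r,\Theta}$. By Lemma \ref{ibp},
$\partial_\beta T_\delta Y=(-1)^{|\beta|}T_\delta H_\beta(Y)$ for
$|\beta|\le k+1$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{absorb}
\|T_\delta Y\|_{W^{k+1,r}}\le
C\,M_\delta^{1-1/r}K_{k,p}(F)^a\,\|Y\|_{k+1,2r,\Theta}.
\end{equation}
For $Y=1$, this and (\ref{sobolev}) yield
$M_\delta\le CM_\delta^{1-1/r}K_{k,p}(F)^a$, that is,
$M_\delta\le(CK_{k,p}(F)^a)^r$. Inserting this in (\ref{absorb}), we bound
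$T_\delta Y$ in the reflexive space $W^{k+1,r}$, uniformly in $\delta$. As
$\delta\to0$, $T_\delta Y$ converges to our signed measure in the sense of
distributions. Hence a weak limit point is a density, and it obeys the same
bound. It remains to apply (\ref{sobolev}). $\square$

\medskip

\textbf{Proof of part A}. We have $p_{F,\Theta}=p_F^1\in C^q(\R^d)$. Fix
$\phi\in C_c^\infty(B_2(0))$ equal to $1$ on $B_1(0)$, and let $Y=\phi(F-y)$.
Then $p_{F,\Theta}=p_F^Y$ on $B_1(y)$, and by (\ref{chain})
\[
|Y|_{q+1}\le C\,N_q(F)^{q+1}\,1_{\{|F-y|<2\}}.
\]
So (\ref{A}) follows from Proposition \ref{density} with $k=q$, the
Cauchy--Schwarz inequality and (\ref{KU}). $\square$

\subsection{A non degenerate path between two functionals}

Let $Z$ be a standard Gaussian vector in $\R^d$, independent of $V$. From now
on the noise is $(V,Z)$, with weight $1$ on the new coordinates. The new $L$
is the sum of $-\Delta_z+z\cdot\nabla_z$ and of the old one, which is a
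differential operator with coefficients $-\pi_i^2(V)$ and $LV_i$ in $\cS$. So
it preserves simple functionals, and (\ref{duality}) holds by Fubini's
theorem. Thus Proposition \ref{density} remains available, with the same
constants. Nothing changes for functionals of $V$ alone, and their derivatives
are orthogonal to those of $Z$. Also $\sigma_Z=I$, $D^{(2)}Z=0$ and $LZ=Z$.

\begin{lemma}\label{path}
Let $F,G$ be $k$-regular functionals of $V$ and let $p\ge1$. Set
\[
\varepsilon=\|F-G\|_{1,1,4dp,\Theta},\qquad
F_t=(1-t)G+tF+2\varepsilon\,t(1-t)Z.
\]
Then for every $t\in[0,1]$ the functional $F_t$ is $k$-regular, and
\[
K_{k,p}(F_t)\le C\big(K_{k,4dp}(F)+K_{k,4dp}(G)\big),\qquad C\in\cC(d,p).
\]
\end{lemma}

\textbf{Proof}. Let $\rho=1+|F-G|_{1,1}/\varepsilon$, or $\rho=1$ if
$\varepsilon=0$. In both cases $|F-G|_{1,1}=\varepsilon(\rho-1)$ holds
$\P_\Theta$-a.e., $\rho$ has moments of all orders, and
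$\|\rho\|_{4dp,\Theta}\le2$. Let $t\le1/2$, let $\xi\in\R^d$ be a unit vector
and put $s=(\xi\cdot\sigma_{F_t}\xi)^{1/2}$. By orthogonality,
\[
s^2=\big|D(\xi\cdot G)+tD(\xi\cdot(F-G))\big|^2
+\big(2\varepsilon t(1-t)\big)^2.
\]
In particular $\varepsilon t\le s$, and the triangle inequality gives
\[
|D(\xi\cdot G)|\le s+t|F-G|_{1,1}=s+\varepsilon t(\rho-1)\le\rho s.
\]
For $t\ge1/2$ we exchange $(G,t)$ and $(F,1-t)$. We have proved that, as
quadratic forms,
\begin{equation}\label{key}
\sigma_G\le\rho^2\sigma_{F_t}\quad\mbox{for }t\le\tfrac12,\qquad
\sigma_F\le\rho^2\sigma_{F_t}\quad\mbox{for }t\ge\tfrac12.
\end{equation}
We take determinants in (\ref{key}), and we use the triangle inequality for
$|F_t|_{1,k+2}$ and $|LF_t|_k$. This gives
\[
N_k(F_t)\le\rho^{2d}\big(N_k(F)+N_k(G)\big)+C\varepsilon(1+|Z|),
\]
so $F_t$ is $k$-regular. The estimate follows from the Cauchy--Schwarz
inequality, because $\|\rho^{2d}\|_{2p,\Theta}\le4^d$ and
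$\varepsilon\le K_{k,4dp}(F)+K_{k,4dp}(G)$. $\square$

\subsection{The distance between the densities}
\label{distance}

\textbf{Proof of part B}. Let $k=q+1$, let $p$ be the exponent in Proposition
\ref{density}, and let $\varepsilon$ and $F_t$ be as in Lemma \ref{path}. We
set
\[
p'=\max\{4dp,16d(q+2)\},\qquad K=K_{q+1,p'}(F)+K_{q+1,p'}(G).
\]
With $\phi$ as in the proof of part \textbf{A}, we define
\[
Y=1-\big(1-\phi(F-y)\big)\big(1-\phi(G-y)\big),\qquad
\Lambda=\{|F-y|<2\}\cup\{|G-y|<2\}.
\]
Then $Y=1$ as soon as $F$ or $G$ lies in $B_1(y)$. Hence $p_{F,\Theta}=p_F^Y$
and $p_{G,\Theta}=p_G^Y$ on $B_1(y)$, and it suffices to estimate
$p_F^Y-p_G^Y$.

The velocity of the path is $\dot F_t=F-G+2\varepsilon(1-2t)Z$. Since $F_0=G$
and $F_1=F$, for $f\in C_c^\infty(\R^d)$ we have
\begin{align*}
\int f\,(p_F^Y-p_G^Y)\,dx
&=\sum_{i=1}^d\int_0^1\E_\Theta\big(Y\dot F_t^i\,\partial_if(F_t)\big)\,dt\\
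&=-\sum_{i=1}^d\int_0^1\Big(\int f\;\partial_i\,p_{F_t}^{Y\dot F_t^i}\,dx\Big)
dt.
\end{align*}
We replace $f$ by $\partial_\alpha f$, we move $\partial_\alpha$ onto the
densities, and we take the supremum over $\|f\|_{L^1}\le1$. By Proposition
\ref{density} and Lemma \ref{path},
\begin{equation}\label{last}
\|\partial_\alpha(p_F^Y-p_G^Y)\|_\infty
\le\sup_t\sum_{i=1}^d\big\|p_{F_t}^{Y\dot F_t^i}\big\|_{q+1,\infty}
\le CK^a\sup_t\|Y\dot F_t\|_{q+2,4d,\Theta}.
\end{equation}
By (\ref{product}), and by (\ref{chain}) applied to the vector $(F,G)$,
\[
|Y\dot F_t|_{q+2}\le C\,1_\Lambda\,\big(N_{q+1}(F)+N_{q+1}(G)\big)^{q+2}
\big(|F-G|_{q+2}+\varepsilon(1+|Z|)\big).
\]
We use H\"older's inequality with the exponents $8d$, $16d$, $16d$, together
with $\varepsilon\le\|F-G\|_{q+2,p',\Theta}$, and we find
\[
\|Y\dot F_t\|_{q+2,4d,\Theta}\le
C\,\P_\Theta(\Lambda)^{1/(8d)}\,K^{q+2}\,\|F-G\|_{q+2,p',\Theta}.
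\]
In view of (\ref{last}) and (\ref{KU}), this proves (\ref{B}), with $p'$ as
the exponent. $\square$

\medskip

\textbf{Proof of Theorem \ref{mainW}}. We use the following standard facts
\cite[Chapter 1]{N}. The spaces $\D^{l,\infty}$ are algebras, stable under
composition with $C_b^\infty$ functions. The operator $D$ is local and obeys
the product and chain rules, and $\langle Du,Dv\rangle\in\D^{l,\infty}$ for
$u,v\in\D^{l+1,\infty}$. The operator $L$ maps $\D^{l+2,\infty}$ into
$\D^{l,\infty}$, and (\ref{duality}) holds for $u\in\D^{1,\infty}$ and
$v\in\D^{2,\infty}$.

In Lemma \ref{ibp} we now take $F\in(\D^{k+2,\infty})^d$ and
$\Theta,Y\in\D^{k+1,\infty}$. The quotients $u/\tau^m$ are differentiated on
$\{\tau>0\}$ by the quotient rule, which is unambiguous by locality. For
$l\le k$, the operator $H_i$ sends a quotient with numerator in
$\D^{l+1,\infty}$ to one with numerator in $\D^{l,\infty}$. So it can be
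iterated $k+1$ times, and the lemma holds. For $Z$ we take the value at time
$1$ of $d$ additional Brownian components. The rest of the argument is
unchanged. $\square$

\end{document}
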